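\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{rk}[subsection]{Remark}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{ex}[subsection]{Example}
\numberwithin{equation}{section}

\newcommand{\OO}{{\mathcal O}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\I}{{\mathcal I}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Rea}{Re}

\begin{document}

\title[Transversal sections and monic operators]
{Transversal Sections, Monic Operators and Fiber Integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the theorems of Dimca, Maisonobe, Saito and
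Torrelli on the restriction of V-filtrations and multiplier ideals to a
non-characteristic submanifold. We use neither Hodge modules nor Ginsburg's
formulas for characteristic varieties. The result on V-filtrations is
obtained for all holonomic modules, regular or not.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Let $D$ be the divisor of a holomorphic function $f$ on a complex manifold
$X$ of dimension $n$, and let $i_T:T\to X$ be the inclusion of a closed
submanifold. If $T$ is transversal to a Whitney stratification of $D_{red}$,
then near each point of $T$ the pair $(X,D)$ is homeomorphic to the product
of $(T,D\cap T)$ with a ball. In general there is no such analytic product
structure, as a family of four concurrent lines with varying cross-ratio
shows. Dimca, Maisonobe, Saito and Torrelli \cite{DMST} proved that
V-filtrations and multiplier ideals nevertheless restrict to $T$ as they
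would in a product.

In this paper we give simpler proofs of their two main theorems. Throughout,
$i_T^*$ is the pull-back of $\OO$-modules. The other notions are recalled in
Section~\ref{s2}.

\begin{thm}\label{thm1}
Suppose that $D$ is smooth and that $T$ is transversal to $D$. Let $M$ be a
holonomic $\D_X$-module, and suppose that $T$ is non-characteristic for both
$M$ and $M(*D)$. Write $V$ for the Kashiwara--Malgrange filtrations along
$D$ and along $D\cap T$. For every $\alpha\in\C$ the natural maps give
isomorphisms
$$\mathrm{(i)}\ \ i_T^*(V^\alpha M)=V^\alpha i_T^*M,\qquad
\mathrm{(ii)}\ \ i_T^*(Gr_V^\alpha M)=Gr_V^\alpha i_T^*M.$$
Consequently $i_T^*\psi_fM=\psi_{f|T}\,i_T^*M$ and
$i_T^*\phi_fM=\phi_{f|T}\,i_T^*M$.
\end{thm}

In \cite{DMST} the module $M$ is assumed to be regular. The proof there
rests on Ginsburg's description of the characteristic varieties of $M(*D)$
and of $\D_X[s]mf^s$, see \cite{Gi}, \cite{BMM}. What is needed from this
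description is an equation
\begin{equation}\label{eq:monic}
\bigl(\partial_z^k+A_{k-1}\partial_z^{k-1}+\dots+A_0\bigr)\,mf^s=0,
\end{equation}
where $T$ is the hypersurface $z=0$ and the operators $A_j$ do not involve
$\partial_z$. We allow the $A_j$ to be polynomials in $s$. This does no harm
in the applications, and such an equation can be deduced directly from the
existence of a $b$-function, see Proposition~\ref{prop:key}. For another
restriction theorem without regularity, concerning weight filtrations over
the Weyl algebra, see \cite[\S5]{St}.

For the second result, $D$ is an arbitrary effective divisor. The multiplier
ideal $\I(\alpha D)\subset\OO_X$ consists of the germs $g$ for which
$|g|^2|f|^{-2\alpha}$ is locally integrable, see \cite[\S9.3.D]{L}.

\begin{thm}\label{thm2}
Suppose that $T$ is non-characteristic for $\OO_X(*D)$, as is the case when
$T$ is transversal to all the strata of a Whitney stratification of
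$D_{red}$. Then $D\cap T$ is a divisor on $T$, and for every $\alpha\in\R$
the natural map $i_T^*\I(\alpha D)\to i_T^*\OO_X=\OO_T$ induces an
isomorphism
$$i_T^*\I(\alpha D)=\I(\alpha(D\cap T)).$$
In particular, these isomorphisms are compatible with the inclusions between
the multiplier ideals for different values of $\alpha$.
\end{thm}

The proof in \cite{DMST} combines Theorem~\ref{thm1} with two results from
the theory of Hodge modules: the description of multiplier ideals by the
V-filtration \cite{BS}, and the Cohen--Macaulay property of the graded module
of the Hodge filtration. Our proof uses none of these three results. We
observe that \eqref{eq:monic} makes the integral of $|g|^2|f|^{-2\alpha}$
against a test function, taken over the slices $z=\mathrm{const}$, a smooth
function of $z$. Its boundedness shows that $\I(\alpha D)$ restricts into
$\I(\alpha(D\cap T))$, and its differentiability gives injectivity.
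Surjectivity is the classical restriction theorem, which has nothing to do
with transversality; we quote it from Ohsawa and Takegoshi \cite{OT}.

We do not reprove the further results of \cite{DMST} on the spectrum and on
subvarieties $D$ of higher codimension.

\section{Preliminaries on $\D$-modules}\label{s2}

\subsection{Non-characteristic restriction}\label{s21}

A submanifold $Z\subset X$ is \emph{non-characteristic} for a coherent
$\D_X$-module $N$ if the characteristic variety $CV(N)$ contains no nonzero
covector conormal to $Z$. If this holds and $N$ is holonomic, then $i_Z^*N$
is holonomic and $CV(i_Z^*N)$ is contained in the image of $CV(N)|_Z$ under
$T^*X|_Z\to T^*Z$, see \cite[Ch.~4]{K4}. We also recall that $M(*D)=M[1/f]$
is holonomic whenever $M$ is, see \cite{K2}.

\begin{ex}\label{ex:whitney}
The de Rham complex of $\OO_X(*D)$ is $Rj_*\C_{X\setminus D}[n]$, where $j$
is the inclusion of $X\setminus D$, see \cite{Gr}. This complex is
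constructible with respect to any Whitney stratification of $D_{red}$,
completed by the open stratum $X\setminus D$. Its microsupport, which equals
$CV(\OO_X(*D))$ by \cite[Thm.~11.3.3]{KS}, therefore lies in the union of
the conormal bundles of the strata, see \cite[\S4.3]{Di}. So a submanifold
transversal to the strata is non-characteristic for $\OO_X(*D)$. This
standard fact is our only use of stratifications.
\end{ex}

\emph{It suffices to prove both theorems when $T$ is a hypersurface.}
Indeed, they concern natural maps and so are local. Near $x\in T$, choose a
smooth hypersurface $Z\supset T$. If $T$ is non-characteristic for $N$, then
so is $Z$ near $x$, because $CV(N)$ is closed and conic. By the estimate
above, $T\subset Z$ is non-characteristic for $i_Z^*N$. Moreover $i_Z^*$
commutes with inverting $f$. In the setting of Theorem~\ref{thm1}, $Z$ is
transversal to $D$ near $x$, and $T$ is transversal to $D\cap Z$ in $Z$. We
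can thus restrict first to $Z$ and conclude by induction on the codimension.

From now on we fix $x\in T$ and coordinates $(y,z)=(y_1,\dots,y_{n-1},z)$
centered at $x$ with $T=\{z=0\}$. We put $\OO=\OO_{X,x}$ and $\D=\D_{X,x}$.

\begin{definition}
An operator in $\D$ or in $\D[s]$ is \emph{monic} of degree $k\ge0$ if it
has the form $\partial_z^k+\sum_{j<k}A_j\partial_z^j$, where the $A_j$ do not
involve $\partial_z$. No bound is imposed on the orders of the $A_j$.
\end{definition}

A product of monic operators is monic. Suppose that $T$ is
non-characteristic for $N$, and let $m\in N_x$. The common zero set of the
principal symbols of the operators killing $m$ is $CV(\D_Xm)\subset CV(N)$.
Hence there is $P\in\D$ with
\begin{equation}\label{eq:nc}
Pm=0,\qquad \sigma(P)(x,dz)\ne0.
\end{equation}
After division by a unit of $\OO$, this operator is monic.

\begin{lem}\label{lem:torsion}
Let $B\subset\D$ be a subalgebra containing $z$. An element $v$ of a
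$B$-module which is killed by $z$ and by a monic operator $P\in B$ is zero.
\end{lem}

\begin{proof}
If $P$ has degree $k>0$, then $k^{-1}[P,z]\in B$ is monic of degree $k-1$
and kills $v$. After $k$ steps we reach the operator $1$.
\end{proof}

\subsection{V-filtrations and $b$-functions}\label{s22}

Suppose for the moment that $f=t$ is a coordinate. Let $V^k\D_X$ be the sheaf
of operators sending $(t)^j$ into $(t)^{j+k}$ for all $j$, where
$(t)^j=\OO_X$ for $j\le0$. Thus $V^0\D_X$ is generated by $\OO_X$, by
$\theta=\partial_tt$, and by the derivations in the other coordinates.

Fix a total order on $\C$ which is invariant under integer translations, with
$\alpha<\alpha+1$ for all $\alpha$, and such that each set $\alpha+\Z$ is
unbounded above. The lexicographic order is an example. A holonomic module
$M$ has a unique exhaustive decreasing filtration $V^\alpha M$, locally
indexed by finitely many cosets of $\Z$, with the following local properties:
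\begin{enumerate}
\item[(V1)] $V^k\D_X\cdot V^\alpha M\subset V^{\alpha+k}M$;
\item[(V2)] each $V^\alpha M$ is finitely generated over $V^0\D_X$;
\item[(V3)] $tV^\alpha M=V^{\alpha+1}M$ for $\alpha\gg0$;
\item[(V4)] $\theta-\alpha$ is nilpotent on
$Gr_V^\alpha M=V^\alpha M/V^{>\alpha}M$.
\end{enumerate}
This is the \emph{Kashiwara--Malgrange filtration}, see \cite{K3},
\cite{Mal}, \cite{MM} and the exposition \cite{CDM}. The nearby and vanishing
cycles are
$$\psi_tM=\bigoplus_{0<\alpha\le1}Gr_V^\alpha M,\qquad
\phi_tM=\bigoplus_{0\le\alpha<1}Gr_V^\alpha M.$$

Now let $f$ be arbitrary, $M$ holonomic and $N=M(*D)$. The ring $\D[s]$ acts
on $N_x[s]f^s$, a vector field $\xi$ acting by
$\xi(mf^s)=(\xi m+s\,\xi(f)f^{-1}m)f^s$. By \cite[Thm.~2.7]{K2}, for every
$m\in N_x$ there is a nonzero polynomial $b\in\C[s]$ such that
\begin{equation}\label{eq:b}
b(s)\,mf^s\in\D[s]\,mf^{s+1}.
\end{equation}
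The substitution $s\mapsto s+1$ is a $\D$-linear automorphism of
$N_x[s]f^s$. So $s$ may be shifted by any integer in a relation such as
\eqref{eq:b}.

\subsection{Characteristic ideals and the annihilator of $mf^s$}\label{s23}

We filter $\D[s]$ by the order of operators, giving $s$ order zero. Its
graded ring is the commutative noetherian ring $R[s]$, where $R=\gr\D$. For a
finitely generated $\D[s]$-module $L$ with a good filtration, let
$\fa(L)\subset R[s]$ be the radical of the annihilator of $\gr L$. This ideal
is independent of the good filtration, and $\fa(L)\subset\fa(L')$ for every
submodule $L'\subset L$, see \cite[App.~D]{HTT}. If $L=\D[s]/J$, then
$\fa(L)=\sqrt{\gr J}$. The nonzero homogeneous elements of $\gr J$ are the
principal symbols of the nonzero elements of $J$.

Both theorems will be deduced from the next result.

\begin{prop}\label{prop:key}
Let $M$ be holonomic, and suppose that $T=\{z=0\}$ is non-characteristic for
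$N=M(*D)$. Then for every $m\in N_x$ there is a monic operator in $\D[s]$
which kills $mf^s$.
\end{prop}

\begin{proof}
Let $J\subset\D[s]$ be the annihilator of $mf^s$, and put
$\fa=\sqrt{\gr J}$.

\smallskip\noindent
\emph{Step 1. If $q(s)\in\fa$, then $q(a)\in\fa$ for every $a\in\C$.}

The annihilator of $mf^{s+1}$ is $\{P(s+1):P\in J\}$. Since
$\D[s]mf^{s+1}$ is a submodule of $\D[s]mf^s$, we get
$\fa\subset\{q(s+1):q\in\fa\}$. Thus $\fa$ is stable under
$q(s)\mapsto q(s-1)$, and hence under the difference operator
$q(s)\mapsto q(s)-q(s-1)$. Applying this operator $e$ times to
$q=q_es^e+\dots+q_0\in\fa$, where $q_i\in R$, gives $e!\,q_e\in\fa$. By
induction on $e$, all the $q_i$ lie in $\fa$, and so does $q(a)$.

\smallskip
Take $b$ as in \eqref{eq:b}, and choose an integer $a$ such that
\begin{enumerate}
\item[(a)] $b(a-j)\ne0$ for all integers $j\ge1$;
\item[(b)] multiplication by $s-a$ is injective on $R[s]/\gr J$.
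\end{enumerate}
Every $a\ll0$ will do, since $R[s]/\gr J$ has finitely many associated primes
and each contains $s-a$ for at most one $a$. By \eqref{eq:nc}, the germ
$f^am\in N_x$ is killed by some $P\in\D$ whose symbol $p\in R$ satisfies
$p(x,dz)\neq0$.

\smallskip\noindent
\emph{Step 2. There is $\widetilde P\in J$ with $\widetilde P(a)=P$.}

Conjugation by $f^{s-a}$ replaces each vector field $\xi$ by
$\xi-(s-a)\xi(f)/f$. Writing coefficients on the right, we therefore have
$$f^{s-a}Pf^{a-s}=P-(s-a)Qf^{-r}$$
for some $Q\in\D[s]$ and $r\ge1$. The left side kills $mf^s$, so
$Pmf^s=(s-a)Q\,mf^{s-r}$. Put $c(s)=b(s-1)\cdots b(s-r)$. Iterating
\eqref{eq:b} gives $c(s)mf^{s-r}=Q'mf^s$ with $Q'\in\D[s]$. By (a) we have
$c(a)\ne0$, and we may take
$$\widetilde P=c(a)^{-1}\bigl(c(s)P-(s-a)QQ'\bigr).$$

\smallskip\noindent
\emph{Step 3. The symbol $p$ lies in $\fa$.}

Choose $\widetilde P$ as in Step~2 of least possible order. Suppose that this
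order exceeds that of $P$. Then $\sigma(\widetilde P)$ vanishes at $s=a$, so
it equals $(s-a)q$ with $q$ homogeneous. By (b), $q=\sigma(Q'')$ for some
$Q''\in J$. The operator $\widetilde P-(s-a)Q''$ then contradicts minimality.
So the two orders agree, and $p$ is the value at $s=a$ of
$\sigma(\widetilde P)\in\fa$. By Step~1, $p\in\fa$.

\smallskip
Some power of $p$ is therefore the symbol of an operator in $J$, say of order
$k$. This symbol is independent of $s$ and is nonzero at $(x,dz)$. Hence the
coefficient of $\partial_z^k$ in the operator is a unit of $\OO$, and we
divide by it.
\end{proof}

\begin{rk}
Step~1 is an elementary part of Maisonobe's theorem that the relative
characteristic variety of $\D_X[s]mf^s$ is the product of a Lagrangian
variety with $\C$, see \cite[R\'esultat~1]{Mai}. Translation in $s$ is a
basic tool of that paper as well. Step~2 is the argument of Kashiwara
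\cite[Prop.~6.2]{K1}.
\end{rk}

\section{Proof of Theorem \ref{thm1}}\label{s3}

Outside $D$ we have $V^\alpha M=M$ and there is nothing to prove. So let
$x\in D\cap T$. By transversality we may take $t=f$ as the coordinate $y_1$.
As in \cite[\S3]{DMST}, the plan is to find monic annihilators in $V^0\D$ and
then to use the uniqueness of the V-filtration. We obtain these annihilators
from Proposition~\ref{prop:key} by Malgrange's substitution
$s=-\partial_tt$, see \cite{Mal}.

\begin{lem}\label{lem:V0}
Every $m\in M_x$ is killed by a monic operator in $V^0\D$.
\end{lem}

\begin{proof}
Let $\D^\circ\subset V^0\D$ be the ring of operators which do not involve
$\partial_t$. They commute with $t$. Every $P\in\D[s]$ is uniquely of the
form $P^\circ+\partial_tQ$ with $P^\circ\in\D^\circ[s]$ and $Q\in\D[s]$. If
$P$ is monic, so is $P^\circ$.

Suppose first that $tm=0$. By \eqref{eq:nc}, $m$ is killed by a monic
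$P=P^\circ+\partial_tQ\in\D$. The germ $v=Qm$ is killed by a power of $t$,
and $t\partial_tv=-tP^\circ m=0$. If $t^rv=0$ with $r\ge1$, then
$0=\partial_tt^rv=rt^{r-1}v$. By descending induction $v=0$, and so
$P^\circ m=0$.

Suppose next that $t^rm=0$ with $r>1$. By the first case, $t^{r-1}m$ is
killed by a monic $P^\circ\in\D^\circ$. Then $t^{r-1}P^\circ m=0$, and the
assertion follows by induction on $r$.

In general, let $\bar m$ be the image of $m$ in $N=M(*D)$. Consider the
$\C$-linear map
$$\rho:N_x[s]t^s\to N_x,\qquad
\rho\Bigl(\sum_l s^lm_lt^s\Bigr)=\sum_l(-\theta)^lm_l .$$
It vanishes on the image of $\partial_t$, because for $v\in N_x$
$$\rho\bigl(\partial_t(s^lvt^s)\bigr)
=(-\theta)^l(\partial_tv-\theta t^{-1}v)=0.$$
Proposition~\ref{prop:key} gives a monic $P\in\D[s]$ killing $\bar mt^s$.
Write $P^\circ=\sum_ls^lP_l$ with $P_l\in\D^\circ$. Then
$P'=\sum_l(-\theta)^lP_l$ is a monic operator in $V^0\D$, and
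$$P'\bar m=\rho(P^\circ\bar mt^s)=\rho(P\bar mt^s)=0.$$
So $P'm$ is killed by a power of $t$, and the previous cases apply to it.
\end{proof}

By Lemmas \ref{lem:V0} and \ref{lem:torsion}, $z$ acts injectively on the
$V^0\D$-module $(M/V^\alpha M)_x$. Therefore the map
$$i_T^*(V^\alpha M)=V^\alpha M/zV^\alpha M\longrightarrow M/zM=i_T^*M$$
is injective. Let $U^\alpha$ be its image. An operator on $T$ acts on $M/zM$
through its extension to $X$ with coefficients independent of $z$. Hence the
exhaustive filtration $U$ inherits (V1), (V3) and (V4) from $V$.

To check (V2), let $m_1,\dots,m_r$ generate $V^\alpha M$ over $V^0\D_X$ near
$x$. On a smaller neighborhood, each $m_i$ is killed by a monic operator in
$V^0\D_X$, of degree $k_i$ say. Let $\B\subset V^0\D_X$ be the sheaf of
operators not involving $\partial_z$, so that
$V^0\D_X=\bigoplus_j\B\,\partial_z^j$. Division by the monic operators gives
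$$V^\alpha M=\sum_{i=1}^r\ \sum_{j<k_i}\B\,\partial_z^jm_i .$$
Since $\B/z\B=V^0\D_T$, the classes of these finitely many sections generate
$U^\alpha$ over $V^0\D_T$. By uniqueness $U^\alpha=V^\alpha i_T^*M$, which is
(i).

Applying the right exact functor $i_T^*$ to
$V^{>\alpha}M\to V^\alpha M\to Gr_V^\alpha M\to0$ gives (ii). The assertions
on $\psi$ and $\phi$ follow by taking direct sums. \qed

\section{Proof of Theorem \ref{thm2}}\label{s4}

Note first that $z$ does not divide $f$ in $\OO$. Otherwise $1/z$ would
define a nonzero element of $\OO[1/f]/\OO$ killed by $z$, contrary to
\eqref{eq:nc} and Lemma~\ref{lem:torsion}. So $D\cap T$ is a divisor on $T$.

We may assume that $\alpha>0$ and $f(x)=0$, since otherwise both multiplier
ideals are trivial at $x$. Put $I=\I(\alpha D)_x$ and
$I_T=\I(\alpha(D\cap T))_x$. We must show that restriction induces an
isomorphism $I/zI\to I_T$, that is:
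\begin{enumerate}
\item[(A)] if $g\in I$, then $g|_T\in I_T$;
\item[(B)] if $h\in\OO$ and $zh\in I$, then $h\in I$;
\item[(C)] every element of $I_T$ is the restriction of an element of $I$.
\end{enumerate}
The non-characteristic hypothesis enters through the following lemma. Let
$\Sigma=\{s\in\C:\Rea s\ge-\alpha\}$. All integrals are taken with respect to
Lebesgue measure.

\begin{lem}\label{lem:fiber}
Let $g\in I$, let $\Omega$ be a sufficiently small polydisc centered at $x$,
and let $\chi\in C_c^\infty(\Omega)$. There is a continuous function $F(s,z)$
on $\Sigma\times\C$, holomorphic in $s$ for $\Rea s>-\alpha$ and $C^\infty$
in $z$ for every $s\in\Sigma$, such that for every $s\in\Sigma$
\begin{equation}\label{eq:fiber}
F(s,z)=\int\chi(y,z)\,|g(y,z)|^2\,|f(y,z)|^{2s}\,dy
\end{equation}
for almost all $z$.
\end{lem}

\begin{proof}
By Proposition~\ref{prop:key} with $M=\OO_X$, we have $P(s)gf^s=0$ for a
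monic operator $P(s)=\sum_{j\le k}A_j(s)\partial_z^j$, with $A_k=1$. Take
$\Omega$ so small that this equation holds on $\Omega$, that $|f|\le1$ on
$\Omega$, and that $|g|^2|f|^{-2\alpha}\in L^1(\Omega)$. Put
$u_s=|g|^2|f|^{2s}$. For $s\in\Sigma$ we have $|u_s|\le u_{-\alpha}$. So the
integral of $u_s$ against a bounded continuous function is continuous on
$\Sigma$ and holomorphic in its interior.

Let ${}^tP(s)=\sum_j(-\partial_z)^j\,{}^tA_j(s)$ be the transposed operator.
We claim that
\begin{equation}\label{eq:weak}
\int_\Omega u_s\cdot{}^tP(s)\eta=0
\qquad\text{for all }\eta\in C_c^\infty(\Omega),\ s\in\Sigma.
\end{equation}
Locally outside $D$, the function $u_s$ is a branch of $gf^s$ times an
antiholomorphic function, so $P(s)u_s=0$ there. When $\Rea s$ is large,
$u_s$ has continuous derivatives on $\Omega$ up to the order of $P$. The
equation then holds on all of $\Omega$, and integration by parts gives
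\eqref{eq:weak}. The claim follows by analytic continuation and continuity
in $s$.

For $w\in\C$ put $e_w(z)=\exp(-i(wz+\bar w\bar z))$ and
$$G_\chi(s,w)=\int_\Omega u_s\,\chi\,e_w .$$
This is the Fourier transform in $z$ of the right side of \eqref{eq:fiber}.
It is bounded on $\Sigma\times\C$, because $|e_w|=1$. The operators
${}^tA_j(s)$ commute with $e_w$, so
\begin{align*}
{}^tP(s)(\chi e_w)&=e_w\sum_{j\le k}(iw-\partial_z)^j\,{}^tA_j(s)\chi\\
&=e_w\Bigl((iw)^k\chi+\sum_{j<k}\sum_l w^js^l\chi_{jl}\Bigr)
\end{align*}
for finitely many $\chi_{jl}\in C_c^\infty(\Omega)$ independent of $s$ and
$w$. By \eqref{eq:weak},
\begin{equation}\label{eq:rec}
(iw)^kG_\chi(s,w)=-\sum_{j<k}\sum_l w^js^l\,G_{\chi_{jl}}(s,w).
\end{equation}
Consider the following assertion: for \emph{every}
$\chi\in C_c^\infty(\Omega)$ we have $G_\chi(s,w)=O(|w|^{-\nu})$ as
$w\to\infty$, uniformly for $s$ in compact subsets of $\Sigma$. It holds for
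$\nu=0$, and \eqref{eq:rec} takes us from $\nu$ to $\nu+1$. So it holds for
all $\nu$. Hence
$$F(s,z)=\pi^{-2}\int_\C G_\chi(s,w)\,\overline{e_w(z)}\,dw$$
has the stated regularity, and Fourier inversion gives \eqref{eq:fiber}.
\end{proof}

In the proofs of (A) and (B) we apply the lemma with $\chi\ge0$ and $\chi=1$
near $x$.

\subsection{Proof of (A)}
Choose a sequence $z_j\to0$ of points at which \eqref{eq:fiber} holds for
$s=-\alpha$. Since $f(y,0)\ne0$ for almost all $y$, Fatou's lemma gives
$$\int\chi(y,0)\,\frac{|g(y,0)|^2}{|f(y,0)|^{2\alpha}}\,dy
\le\lim_jF(-\alpha,z_j)=F(-\alpha,0)<\infty .$$
Thus $g|_T\in I_T$.

\subsection{Proof of (B)}
Take $g=zh$. For $\Rea s>0$ both sides of \eqref{eq:fiber} are continuous in
$z$, so they agree at $z=0$, where $g$ vanishes. Hence $F(s,0)=0$ for
$\Rea s>0$. By analytic continuation and continuity, $F(-\alpha,0)=0$. Since
$F(-\alpha,z)$ is smooth in $z$, it is at most $C|z|$ on the disc $\Delta$
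onto which $z$ maps $\Omega$. By Tonelli's theorem,
$$\int_\Omega\chi\,\frac{|h|^2}{|f|^{2\alpha}}
=\int_\Delta\frac{F(-\alpha,z)}{|z|^2}
\le\int_\Delta\frac{C}{|z|}<\infty .$$
Thus $h\in I$.

\subsection{Proof of (C)}
The Ohsawa--Takegoshi theorem \cite{OT} states the following. Let
$W\subset\C^n$ be a bounded pseudoconvex domain, $\lambda$ a plurisubharmonic
function on $W$, and $H$ a complex hyperplane. Then every holomorphic
function $g_0$ on $W\cap H$ with $\int_{W\cap H}|g_0|^2e^{-\lambda}<\infty$
extends to a holomorphic function $g$ on $W$ with
$\int_W|g|^2e^{-\lambda}<\infty$. We apply it to $g_0\in I_T$, with $W$ a
small ball centered at $x$, $H=\{z=0\}$ and $\lambda=2\alpha\log|f|$. This
proves (C), and with it Theorem~\ref{thm2}. \qed

\begin{rk}
Assertion (C) holds for every smooth hypersurface not contained in $D$; its
algebraic form is \cite[Thm.~9.5.1]{L}. It is well known that, together with
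Fubini's theorem, it gives the equality of the restricted ideal with the
multiplier ideal on almost every slice. See \cite{MZ} and \cite{X} for this
and for finer results on general slices. Lemma~\ref{lem:fiber} is what allows
us to reach the prescribed slice $z=0$.

The two devices in the proof of that lemma are classical. The continuation in
$s$ of differential equations for $|f|^{2s}$ goes back to Bernstein
\cite{Be}, and such equations are applied to multiplier ideals in
\cite{ELSV}. The induction based on \eqref{eq:rec} is a form of partial
hypoellipticity, compare \cite[\S4.4 and \S8.3]{Ho}.
\end{rk}

\end{document}
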